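\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\dP}{\mathrm{d}_\Psi}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\ox}{\otimes}
\newcommand{\nablar}{\overrightarrow{\nabla}}
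\newcommand{\nablal}{\overleftarrow{\nabla}}
\newcommand{\Hess}{\nabla^{(2)}}
\newcommand{\pairing}[2]{\langle#1\mathbin{|}#2\rangle}

\title{A short proof of the Levi-Civita and Weitzenb\"ock theorems\\
for the Podle\'s quantum sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Mesland and Rennie on the
D\k{a}browski--Sitarz spectral triple: the Podle\'s sphere has a unique
Levi-Civita connection, whose scalar curvature is an explicit constant, and its
Dirac operator obeys a Weitzenb\"ock formula with positive Laplacian. The junk,
the torsion, the curvature and the Laplacian are all read off from one formula
for a second covariant derivative. Uniqueness follows by applying the counit to
a commutator. For $q<1$ this shows that the one-forms carry only one bimodule
connection, whatever the braiding.
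\end{abstract}

\tableofcontents
\parskip=6pt
\parindent=0pt

\section{Introduction}

In \cite{MRP}, Mesland and Rennie determine the Riemannian geometry of the
D\k{a}browski--Sitarz spectral triple \cite{DS} on the Podle\'s sphere $S^2_q$,
using the theory they built in \cite{MRLC,MRC}. We reprove their two main
theorems directly from the definitions. Throughout, $0<q\leq1$ and
$[n]_q=(q^{-n}-q^n)/(q^{-1}-q)$, with $[n]_1=n$.

\begin{introthm}\label{thm:one}
For the quantum metric of Section \ref{sec:metric}, there is exactly one
Levi-Civita connection on the one-forms of $S^2_q$. Its scalar curvature is
\[
r=[2]_q\big(1+(q^{-2}-q^2)^2\big).
\]
\end{introthm}

Uniqueness is proved without fixing the braiding or assuming covariance. For
$q<1$ it does not even use the metric or the torsion. The sign of $r$ is the one
stated in \cite{MRP}, and makes the round sphere positively curved. Taken
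literally, the contraction formulae of \cite{MRP} produce $-r$;
Remark \ref{rmk:sign} explains the discrepancy.

\begin{introthm}\label{thm:two}
The connection Laplacian $\Delta^{\Sp}$ of the spinor module
$\Sp=\Sp^+\oplus\Sp^-$ is positive, and
\[
\D^2=\Delta^{\Sp}+\frac{1}{q^2+q^{-2}}
\begin{pmatrix}q^2&0\\0&q^{-2}\end{pmatrix}.
\]
\end{introthm}

Functions, spinors and one-forms on $S^2_q$ are the elements of
$\mathcal{O}(SU_q(2))$ of degrees $0$, $\pm1$ and $\pm2$. We compute the second
covariant derivative once, in every degree $n$ (Lemma \ref{lem:hess}). Its
two-form part is the commutator $EF-FE=[n]_q$ of $U_q(\mathfrak{su}(2))$. The
case $n=0$ gives the junk and the vanishing of the torsion, $n=\pm2$ gives the
Riemann tensor, and $n=\pm1$ gives Theorem \ref{thm:two}. This one computation
and a short uniqueness argument replace the exact frame calculations, the twisted
Chern character, the two-projection analysis and the general uniqueness,
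Weitzenb\"ock and positivity theorems used in \cite{MRP}. The only outside inputs
are textbook facts about $SU_q(2)$, stated where they are needed.

The objects we compute with are not new. The graded description of the one-forms,
and the use of the $q$-monopole of \cite{BrM} as a Levi-Civita connection, are
due to Majid \cite{Maj}; see \cite{SW} for the link with $\D$. Braidings,
curvatures and Laplacians of the graded pieces appear in
\cite{BMB,BMBook,KLS,LRZ}. Uniqueness among \emph{covariant} connections is known
for all irreducible quantum flag manifolds \cite{BGKO}, where existence comes
from Chern connections; see also \cite{CO}, and \cite{Mat} for the Ricci tensor.
Bhowmick, Ghosh and Guin \cite{BGG} carry the results of \cite{BGKO} over to the
setting of \cite{MRLC}. From Mesland and Rennie we borrow the idea of finding the
junk by differentiating exact forms \cite{MRLC}, and the commutant calculation of
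Lemma \ref{lem:commutant} \cite{MRP}. Our contribution is the reduction to a
single formula, the use of the spin two matrix to generate all one-forms and all
junk, and the counit argument for uniqueness.

\section{Background}

This section contains only definitions, taken from \cite{MRLC,MRC}. All tensor
products are over $\B$.

\subsection{Differentials, junk and connections}

For a spectral triple $(\B,\Hil,\D)$ put $\dee u=[\D,u]$,
$\Omega^1={\rm span}\{u\,\dee v:u,v\in\B\}$ and $T^k=(\Omega^1)^{\ox k}$. The
involution $\dag$ is the operator adjoint on $\Omega^1$, and on $T^k$ it also
reverses the order of the factors. Write $m(\omega\ox\eta)=\omega\eta$. The junk
two-tensors are
\[
JT^2=\Big\{\sum_i\dee u_i\ox\dee v_i\ :\ \sum_iu_i\,\dee v_i=0\Big\}.
\]
Suppose that $\Omega^1$ has a right $\B$-valued inner product and a finite frame
$(\omega_j)$, so that $\omega=\sum_j\omega_j\pairing{\omega_j}{\omega}$ for all
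$\omega$. The inner product extends to tensors by
$\pairing{\omega\ox\eta}{\omega'\ox\eta'}
=\pairing{\eta}{\pairing{\omega}{\omega'}\eta'}$. The quantum metric
$G=\sum_j\omega_j\ox\omega_j^\dag$ does not depend on the frame. We set
$N=\pairing{G}{G}$, called $e^\beta$ in \cite{MRP}. Since
$(\dee u)^\dag=-\dee(u^*)$, the associated bilinear metric is
$g=-\pairing{G}{\cdot\,}:T^2\to\B$.

An Hermitian differential structure consists of these data and an orthogonal
projection $\Psi$ on $T^2$ which commutes with $\dag$ and satisfies
$JT^2\subset\im\Psi\subset JT^2+\ker m$. The exterior derivative is then
$\dP(u\,\dee v)=(1-\Psi)(\dee u\ox\dee v)$.

Right and left connections are linear maps obeying
$\nablar(xu)=\nablar(x)u+x\ox\dee u$ and $\nablal(ux)=u\nablal(x)+\dee u\ox x$
respectively. A right connection $\nablar$ on $\Omega^1$ has the conjugate left
connection $\nablal=-\dag\circ\nablar\circ\dag$.

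\begin{defn}\label{def:LC}
A right connection $\nablar:\Omega^1\to T^2$ is a \emph{Levi-Civita connection}
if it has the following three properties.
\begin{enumerate}
\item It is \emph{Hermitian}:
$\dee\pairing{\omega}{\eta}=\pairing{\omega}{\nablar\eta}
-\pairing{\nablar\omega}{\eta}$, where
$\pairing{\omega}{\eta\ox\rho}=\pairing{\omega}{\eta}\rho$ and
$\pairing{\eta\ox\rho}{\omega}=\rho^\dag\pairing{\eta}{\omega}$.
\item It is \emph{torsion-free}: $(1-\Psi)\nablar=-\dP$.
\item It is a \emph{$\dag$-bimodule connection}: $\sigma\nablar=\nablal$ for some
\emph{braiding} $\sigma$, that is, an invertible bimodule map $T^2\to T^2$ with
$\dag\circ\sigma=\sigma^{-1}\circ\dag$.
\end{enumerate}
\end{defn}

\subsection{Curvature and the connection Laplacian}

The curvatures of right and left connections are
\[
R^{\nablar}=(1\ox(1-\Psi))(\nablar\ox1+1\ox\dP)\nablar,\qquad
R^{\nablal}=((1-\Psi)\ox1)(1\ox\nablal-\dP\ox1)\nablal.
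\]
The Riemann tensor, Ricci tensor and scalar curvature of a Levi-Civita connection
are
\begin{equation}\label{eq:defcurv}
R=\sum_jR^{\nablar}(\omega_j)\ox\omega_j^\dag,\qquad
\Ric=(1\ox1\ox g)(R),\qquad r=\pairing{G}{\Ric};
\end{equation}
see Remark \ref{rmk:sign} for the sign of $\Ric$. If in addition $\nablal$ is a
left connection on a module $\X$, its second covariant derivative is
\[
\Hess=(\nablar\ox1+1\ox\nablal)\circ\nablal:\X\to T^2\ox\X.
\]
When $\X$ is the spinor module, the connection Laplacian is
$\Delta^{\X}x=N^{-1}m(G)\pairing{G}{\Hess x}$, the inner product being taken in
the factor $T^2$.

\section{The Levi-Civita connection for the Podle\'s sphere}

\subsection{Grading and spectral triple}

We recall some standard facts about $\A=\mathcal{O}(SU_q(2))$ from
\cite[Chapters 3 and 4]{KS}, in the conventions of \cite{MRP}. The matrix
elements $t^l_{ij}$, with $l\in\frac12\mathbb{N}$ and $i,j\in\{-l,\dots,l\}$, are
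a basis of $\A$. For the Haar state $h$ they are mutually orthogonal in both
scalar products $h(x^*y)$ and $h(xy^*)$. The counit is the character
$\varepsilon(t^l_{ij})=\delta_{ij}$, and
\begin{equation}\label{eq:unitary}
\sum_i(t^l_{ij})^*t^l_{ik}=\delta_{jk}.
\end{equation}
Giving $t^l_{ij}$ degree $2j$ makes $\A=\bigoplus_{n\in\mathbb{Z}}\A_n$ a graded
algebra with $\A_n^*=\A_{-n}$. The Podle\'s sphere is $\B=\A_0$. The generators
$E,F$ of $U_q(\mathfrak{su}(2))$, written $\partial_e,\partial_f$ in \cite{MRP},
act by
\[
Et^l_{ij}=\kappa^l_{j+1}t^l_{i,j+1},\qquad Ft^l_{ij}=\kappa^l_jt^l_{i,j-1},\qquad
\kappa^l_j=\big([l+\tfrac12]_q^2-[j-\tfrac12]_q^2\big)^{1/2},
\]
and $\kappa^l_j>0$ for $-l<j\leq l$. For $x\in\A_n$ and $y\in\A_p$ we have
$E(xy)=q^{p/2}E(x)y+q^{-n/2}xE(y)$, the same rule for $F$, and
\begin{equation}\label{eq:sl2}
E(x^*)=-q(Fx)^*,\qquad (EF-FE)x=[n]_q\,x.
\end{equation}

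The letters $\lambda,\mu,\nu$ will denote signs, identified with $\pm1$. Define
$\partial_\mu:\A_n\to\A_{n+2\mu}$ by
\[
\partial_+=q^{-(n+1)/2}E,\qquad\partial_-=q^{-(n-1)/2}F.
\]
For $x\in\A_n$ and $y\in\A$, the rules above become
\begin{align}
\partial_\mu(xy)&=\partial_\mu(x)y+q^{-n}x\,\partial_\mu(y),\label{eq:leib}\\
\partial_{-\mu}(x^*)&=-q^n(\partial_\mu x)^*,\label{eq:star}\\
\partial_-\partial_+x&=q^{-n-1}FEx,\qquad
\partial_+\partial_-x=q^{1-n}EFx.\label{eq:mixed}
\end{align}

\begin{lemma}\label{lem:graded}
Multiplication $\A_p\ox\A_n\to\A_{p+n}$ is an isomorphism. Each right $\B$-linear
map $\phi:\A_n\to\A_p$ is left multiplication by an element of $\A_{p-n}$. If
$\Gamma\in\A$ and $\Gamma\A_n=0$, then $\Gamma=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:unitary}, in every degree there are $\theta_i$ with
$\sum_i\theta_i^*\theta_i=1$. For $\theta_i\in\A_n$, the map
$z\mapsto\sum_iz\theta_i^*\ox\theta_i$ inverts the multiplication. For
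$\theta_i\in\A_{-n}$ we have $\phi(x)=\big(\sum_i\phi(\theta_i^*)\theta_i\big)x$
and $\Gamma=\sum_i(\Gamma\theta_i^*)\theta_i$.
\end{proof}

The spinors are the column vectors $\Sp=\Sp^+\oplus\Sp^-=\A_1\oplus\A_{-1}$, and
$\Hil$ is their completion for the Haar state. With
$e_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$e_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, the Dirac
operator of \cite{DS} on $\Sp$ and its commutators with $u\in\B$ are
\begin{equation}\label{eq:dirac}
\D=\begin{pmatrix}0&E\\F&0\end{pmatrix}=e_+\partial_++e_-\partial_-,\qquad
\dee u=\partial_+(u)e_++\partial_-(u)e_-.
\end{equation}

\subsection{Tensors and quantum metric}\label{sec:metric}

\begin{lemma}\label{lem:forms}
We have $\Omega^1=\A_2e_+\oplus\A_{-2}e_-$.
\end{lemma}
\begin{proof}
The inclusion $\subset$ is clear from \eqref{eq:dirac}. Given
$j\in\{-2,\dots,2\}$ and $x\in\A_{2j}$, consider the following elements of $\B$,
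built from the spin two matrix:
\begin{equation}\label{eq:test}
u_i=x(t^2_{ij})^*,\qquad v_i=t^2_{i0},\qquad\text{so that}\qquad
\sum_iu_it^2_{ik}=\delta_{jk}\,x.
\end{equation}
Now $\partial_\pm v_i$ is $t^2_{i,\pm1}$ times a nonzero scalar independent of
$i$. So $\sum_iu_i\,\dee v_i$ is a nonzero scalar times $xe_\pm$ when $j=\pm1$,
and it is zero when $j$ is even.
\end{proof}

For a word $w=\mu_1\cdots\mu_k$ in the signs, put $|w|=\mu_1+\dots+\mu_k$.
Lemma \ref{lem:graded} lets us write
$x_1e_{\mu_1}\ox\cdots\ox x_ke_{\mu_k}=x_1\cdots x_k\,e_w$, where $e_w$ is a
formal symbol commuting with $\A$. In this notation
\[
T^k=\bigoplus_w\A_{2|w|}e_w,\qquad T^k\ox\A_n=\bigoplus_w\A_{2|w|+n}e_w,
\]
and $(xe_\mu)^\dag=x^*e_{-\mu}$, $(xe_{\mu\nu})^\dag=x^*e_{-\nu,-\mu}$.

The inner product of \cite{MRP} is
$\pairing{\omega}{\eta}=\Tr\big(\diag(q,q^{-1})\,\omega^*\eta\big)$. Hence
\[
\pairing{xe_w}{ye_{w'}}=\delta_{ww'}\,q^{-|w|}x^*y.
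\]
By \eqref{eq:unitary} the six forms $q^{\mu/2}(t^1_{i,-\mu})^*e_\mu$ are a frame,
and those with label $\mu$ contribute $q^\mu e_{\mu,-\mu}$ to $G$. So the quantum
metric $G$, and a tensor $C$ orthogonal to it, are given by
\[
G=q\,e_{+-}+q^{-1}e_{-+},\qquad C=q^{-1}e_{+-}-q\,e_{-+},\qquad
\pairing{C}{C}=\pairing{G}{G}=N=q^2+q^{-2}.
\]
Both are fixed by $\dag$, and there is an orthogonal decomposition into bimodules
\begin{equation}\label{eq:decomp}
T^2=\A_4e_{++}\oplus\A_{-4}e_{--}\oplus\B G\oplus\B C.
\end{equation}
Let $\Psi$ be the projection onto the first three summands. It commutes with
$\dag$, and $1-\Psi=N^{-1}C\pairing{C}{\cdot\,}$.

\subsection{The connection and its second derivative}

By \eqref{eq:leib}, the formula
\[
\nablal x=\sum_\nu\partial_\nu(x)e_\nu\in\Omega^1\ox\A_n,\qquad x\in\A_n,
\]
defines a left connection on each $\A_n$. This is the $q$-monopole. On one-forms
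and two-tensors we put
\begin{equation}\label{eq:conn}
\nablal(xe_\mu)=\sum_\nu\partial_\nu(x)e_{\nu\mu},\qquad
\nablar(xe_\mu)=q^{2\mu}\sum_\nu\partial_\nu(x)e_{\mu\nu},\qquad
\sigma(xe_{\mu\nu})=q^{-2\mu}xe_{\nu\mu}.
\end{equation}
Thus $\nablal$ is the monopole on each summand of $\Omega^1$, and $\nablar$ is a
right connection by \eqref{eq:leib}.

\begin{lemma}\label{lem:herm}
The connection $\nablar$ is an Hermitian $\dag$-bimodule connection, with
conjugate $\nablal$ and braiding $\sigma$.
\end{lemma}
\begin{proof}
The identities $\sigma\nablar=\nablal$ and $\sigma\circ\dag\circ\sigma=\dag$ are
immediate from \eqref{eq:conn}. Let $x,y\in\A_{2\mu}$. By \eqref{eq:star},
\[
-\big(\nablar(x^*e_{-\mu})\big)^\dag
=-q^{-2\mu}\sum_\nu\big(\partial_{-\nu}(x^*)\big)^*e_{\nu\mu}=\nablal(xe_\mu),
\]
so the two connections are conjugate. By \eqref{eq:leib} and \eqref{eq:star},
\[
\partial_\nu(x^*y)=q^{2\mu}\big(x^*\partial_\nu y-(\partial_{-\nu}x)^*y\big).
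\]
Multiplying by $q^{-\mu}e_\nu$ and summing over $\nu$ gives the Hermitian
condition for $xe_\mu$ and $ye_\mu$. For forms in different summands of
$\Omega^1$, every term of that condition is zero.
\end{proof}

The next lemma is the one computation on which the rest depends.

\begin{lemma}\label{lem:hess}
For $ze_\mu\in\Omega^1\ox\A_n$ we have
\begin{equation}\label{eq:tensorconn}
(\nablar\ox1+1\ox\nablal)(ze_\mu)=q^{2\mu}\sum_\nu\partial_\nu(z)e_{\mu\nu}.
\end{equation}
Consequently, for $x\in\A_n$,
\begin{equation}\label{eq:hess}
\Hess x=q^{2}\partial_+^2(x)e_{++}+q^{-2}\partial_-^2(x)e_{--}
+q^{-n}\big(q\,FE(x)e_{+-}+q^{-1}EF(x)e_{-+}\big),
\end{equation}
and
\begin{equation}\label{eq:contract}
\pairing{C}{\Hess x}=-q^{-n}[n]_q\,x,\qquad
\pairing{G}{\Hess x}=q^{-n}\big(q^2FE+q^{-2}EF\big)x.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to check \eqref{eq:tensorconn} on $ye_\mu\ox x$ with $y\in\A_{2\mu}$
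and $x\in\A_n$. The coefficient of $e_{\mu\nu}$ on the left is
$q^{2\mu}\partial_\nu(y)x+y\,\partial_\nu(x)$, which is $q^{2\mu}\partial_\nu(yx)$
by \eqref{eq:leib}. Hence
$\Hess x=\sum_{\mu,\nu}q^{2\mu}\partial_\nu\partial_\mu(x)e_{\mu\nu}$, and
\eqref{eq:mixed} gives \eqref{eq:hess}. Pairing with $C$ and $G$ and using
\eqref{eq:sl2} gives \eqref{eq:contract}.
\end{proof}

\subsection{Junk and torsion}

\begin{thm}\label{thm:exist}
We have $JT^2=\im\Psi$, and $\Psi$ is the only projection defining an Hermitian
differential structure for our inner product. The connection $\nablar$ is a
Levi-Civita connection, and $(1-\Psi)\nablal=\dP$.
\end{thm}
\begin{proof}
For $v\in\B$ we have $\Hess v=\nablar\dee v$ and $EFv=FEv$. Apply $\sigma$ to
\eqref{eq:hess} with $n=0$. Since $\sigma(G)=G$, we get
\begin{equation}\label{eq:exact}
\nablal\dee v=\partial_+^2(v)e_{++}+\partial_-^2(v)e_{--}+EF(v)G\in\im\Psi.
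\end{equation}
For any $u_i,v_i\in\B$ the Leibniz rule gives
\begin{equation}\label{eq:junk}
\nablal\Big(\sum_iu_i\,\dee v_i\Big)
=\sum_i\dee u_i\ox\dee v_i+\sum_iu_i\nablal\dee v_i.
\end{equation}
So the junk tensor arising from a relation $\sum_iu_i\,\dee v_i=0$ is
$-\sum_iu_i\nablal\dee v_i$, which lies in $\im\Psi$. Conversely, the elements
\eqref{eq:test} with $j=2,-2,0$ satisfy such a relation. For them the three
coefficients in \eqref{eq:exact} are $t^2_{i2}$, $t^2_{i,-2}$ and $t^2_{i0}$, up
to nonzero scalars independent of $i$. By \eqref{eq:test} the resulting junk
tensors are nonzero scalars times $xe_{++}$, $xe_{--}$ and $xG$ respectively,
with $x\in\A_{2j}$ arbitrary. Thus $JT^2=\im\Psi$. The kernel of $m$ is
$\A_4e_{++}\oplus\A_{-4}e_{--}\subset JT^2$, so no other projection is allowed.

Applying $1-\Psi$ to \eqref{eq:junk} gives $(1-\Psi)\nablal=\dP$. Evaluating on
the four words shows that $\pairing{C}{\sigma(\cdot)}=-\pairing{C}{\cdot\,}$.
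Therefore $(1-\Psi)\nablar=-(1-\Psi)\sigma\nablar=-\dP$, and Lemma \ref{lem:herm}
supplies the other two conditions of Definition \ref{def:LC}.
\end{proof}

Uniqueness is proved in Theorem \ref{thm:unique} of the Appendix.

\section{Curvature of the Podle\'s sphere}

Since $-\dP=(1-\Psi)\nablar$, the curvature of the monopole on $\A_n$ is
$((1-\Psi)\ox1)\Hess$. So by \eqref{eq:contract},
\begin{equation}\label{eq:monopole}
R^{\nablal}(x)=-N^{-1}q^{-n}[n]_q\,C\ox x,\qquad x\in\A_n.
\end{equation}

\begin{thm}\label{thm:curv}
The Levi-Civita connection $\nablar$ has
\begin{align*}
R&=\frac{[2]_q}{N}\big(q^2e_{++--}-q^4e_{+-+-}-q^{-4}e_{-+-+}
+q^{-2}e_{--++}\big),\\
\Ric&=\frac{[2]_q}{N}\big(q^5e_{+-}+q^{-5}e_{-+}\big),\\
r&=\frac{[2]_q}{N}\big(q^6+q^{-6}\big)=[2]_q\big(1+(q^{-2}-q^2)^2\big).
\end{align*}
\end{thm}
\begin{proof}
Put $L=\nablar\ox1+1\ox\nablal:T^2\to T^3$. By Theorem \ref{thm:exist}, on
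$\Omega^1$ we have
\[
R^{\nablar}=(1\ox(1-\Psi))L\nablar,\qquad R^{\nablal}=((1-\Psi)\ox1)L\nablal.
\]
Conjugation by $\dag$ sends $\nablal$ to $-\nablar$ and $L$ to $-L$, so
$R^{\nablar}=\dag\circ R^{\nablal}\circ\dag$. Thus \eqref{eq:monopole} with
$n=-2\mu$ gives
\[
R^{\nablar}(\omega)=\mu\,q^{2\mu}\frac{[2]_q}{N}\,\omega\ox C,\qquad
\omega\in\A_{2\mu}e_\mu.
\]
Summing over the frame therefore inserts $\mu q^{2\mu}[2]_qN^{-1}C$ between the
two letters of each term $q^\mu e_{\mu,-\mu}$ of $G$. This is the stated $R$. The
map $g$ vanishes on $\A_{\pm4}e_{\pm\pm}$, while $g(e_{+-})=-q$ and
$g(e_{-+})=-q^{-1}$, which gives $\Ric$. Pairing with $G$ gives $r$, because
$q^6+q^{-6}=N(q^4-1+q^{-4})$.
\end{proof}

Together with Theorems \ref{thm:exist} and \ref{thm:unique}, this proves
Theorem \ref{thm:one}.

\begin{rmk}\label{rmk:sign}
Our $\Ric$ and $r$ are exactly those stated in \cite{MRP}, but two intermediate
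signs differ from the arXiv version of that paper. First, the Ricci tensor is
defined there as the left inner product ${}_\B\pairing{R}{G}$, which equals
$-(1\ox1\ox g)(R)$. Second, the Riemann tensor displayed there is $-R$: in
expanding $\dee\pairing{\omega_i}{\omega_j}\ox\dee\pairing{\omega_j}{\omega_k}$,
the factors $(-1)^{1-i}$ and $(-1)^{1-j}$ of the cross terms become $(-1)^i$ and
$(-1)^j$. These two signs cancel. Using ${}_\B\pairing{R}{G}$ with the correct
$R$ would reverse the signs of $\Ric$ and $r$, and give the round sphere scalar
curvature $-2$. This is why we contract with $g$ in \eqref{eq:defcurv}. The
spinor curvature found in \cite{MRP} agrees with \eqref{eq:monopole}, and nothing
else in this paper depends on the convention.
\end{rmk}

\section{Weitzenb\"ock formula}

\subsection{The Laplacian and its positivity}

We give $\Sp=\A_1\oplus\A_{-1}$ the monopole connection. It coincides with the
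Grassmann connection used in \cite{MRP}. Indeed, for $s\in\Sp^\pm$ and
$\theta_i=t^{1/2}_{i,\pm1/2}$, that connection is
\[
s\mapsto\sum_i\dee(s\theta_i^*)\ox\theta_i
=\nablal s-\sum_is\theta_i^*\,\nablal\theta_i,
\]
and the last sum is zero by \eqref{eq:unitary}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
The operator $m(G)=\diag(q,q^{-1})$ acts on $\A_n$ as $q^n$ for $n=\pm1$. So
\eqref{eq:contract} gives
\[
\Delta^{\Sp}=N^{-1}\big(q^2FE+q^{-2}EF\big).
\]
Since $\D^2=\diag(EF,FE)$ and $EF-FE=\pm1$ on $\Sp^\pm$, we find
$\D^2-\Delta^{\Sp}=N^{-1}q^{\pm2}$ on $\Sp^\pm$, as claimed. The orthogonal basis
vectors $t^l_{i,\pm1/2}$ of $\Sp^\pm$ are eigenvectors of $\D^2$ with eigenvalue
$[l+\frac12]_q^2\geq1$. They are therefore eigenvectors of $\Delta^{\Sp}$ with
eigenvalue
\[
[l+\tfrac12]_q^2-N^{-1}q^{\pm2}\ \geq\ N^{-1}q^{\mp2}\ >\ 0.
\]
Hence $\Delta^{\Sp}$ is positive, for either of the Haar scalar products.
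\end{proof}

\subsection{Clifford representation of the curvature}

For completeness we identify the matrix in Theorem \ref{thm:two} as a curvature
term, and check the identities which \cite{MRC} requires of a Dirac spectral
triple. Let $\cl$ denote the action of operators on spinors.

\begin{prop}
We have $m\Psi=N^{-1}m(G)\pairing{G}{\cdot\,}$ and $\D=\cl\circ\nablal$. For
$\omega\in\Omega^1$ and $s\in\Sp$,
\begin{align*}
\cl(m\sigma\ox1)\big(\nablar\omega\ox s+\omega\ox\nablal s\big)&=\D(\omega s),\\
\cl(m\sigma\ox1)R^{\nablal}(s)&=N^{-1}\diag(q^2,q^{-2})\,s.
\end{align*}
\end{prop}
\begin{proof}
The first two identities restate \eqref{eq:decomp} and \eqref{eq:dirac}. For
$\omega=ye_\mu$, equations \eqref{eq:tensorconn} and \eqref{eq:conn} turn the
left side of the third into
$\sum_\nu e_\nu e_\mu\partial_\nu(ys)=\D(\omega s)$. The fourth follows from
\eqref{eq:monopole} with $n=\pm1$ and $m\sigma(C)=\diag(-q^3,q^{-3})$.
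\end{proof}

\appendix

\section{Uniqueness of the connection}

We need one more standard fact \cite[Chapter 4]{KS}. The algebra $\A$ is
generated by $a,c\in\A_{-1}$ and $b,d\in\A_1$, whose relations include
\[
ab=qba,\qquad ac=qca,\qquad bd=qdb,\qquad cd=qdc,\qquad bc=cb.
\]
Put $a^{(k)}=a^k$ for $k\geq0$ and $a^{(k)}=d^{-k}$ for $k<0$. Then the monomials
$a^{(k)}b^ic^j$, with $k\in\mathbb{Z}$ and $i,j\geq0$, are a basis of $\A$.

\begin{lemma}\label{lem:commutant}
If $q<1$, an element of $\A$ which commutes with $\B$ is a scalar.
\end{lemma}
\begin{proof}
The elements $bc$ and $ab$ lie in $\B$, and
\[
[a^{(k)}b^ic^j,bc]=(1-q^{-2k})a^{(k)}b^{i+1}c^{j+1},\qquad
[b^ic^j,ab]=(q^{-i-j}-1)ab^{i+1}c^j.
\]
The first formula excludes monomials with $k\neq0$, and the second then excludes
those with $i+j>0$.
\end{proof}

\begin{thm}\label{thm:unique}
The connection $\nablar$ is the only Levi-Civita connection on $\Omega^1$, and
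$\sigma$ is its only braiding. If $q<1$, then $\nablar$ is even the only bimodule
connection. That is, if $\nablar'$ is a right connection and $\tau':T^2\to T^2$
is a bimodule map with
\begin{equation}\label{eq:bimod}
\nablar'(u\omega)=u\nablar'\omega+\tau'(\dee u\ox\omega),\qquad
u\in\B,\ \omega\in\Omega^1,
\end{equation}
then $\nablar'=\nablar$ and $\tau'=\sigma^{-1}$.
\end{thm}
\begin{proof}
A $\dag$-bimodule connection with braiding $\sigma'$ satisfies \eqref{eq:bimod}
with $\tau'=\sigma'^{-1}$, because $\sigma'\nablar'$ is a left connection. So in
all cases we may assume \eqref{eq:bimod}. Put $\alpha=\nablar'-\nablar$ and
$\tau=\tau'-\sigma^{-1}$. Then
\begin{equation}\label{eq:diff}
\alpha(u\omega)-u\,\alpha(\omega)=\tau(\dee u\ox\omega).
\end{equation}
As $\alpha$ is right linear, Lemma \ref{lem:graded} gives
\[
\alpha(xe_{-\lambda})=\sum_{\mu,\nu}\Gamma_{\lambda\mu\nu}\,x\,e_{\mu\nu},\qquad
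\Gamma_{\lambda\mu\nu}\in\A_{2(\lambda+\mu+\nu)}.
\]

\emph{The case $q<1$.} Fix $\lambda,\mu,\nu$ and write
$\Gamma=\Gamma_{\lambda\mu\nu}$. By Lemma \ref{lem:graded}, the coefficient of
$e_{\mu\nu}$ in $\tau(ye_{\pm,-\lambda})$ is $\gamma_\pm y$ for some
$\gamma_\pm\in\A$. Since $\tau$ is also left linear, $\gamma_\pm$ commutes with
$\B$, and so is a scalar. The $e_{\mu\nu}$ coefficient of \eqref{eq:diff} now
says that
\[
\Gamma u-u\Gamma=\gamma_+\partial_+u+\gamma_-\partial_-u,\qquad u\in\B.
\]
Apply the counit, which kills commutators. For $u=t^1_{\pm1,0}$ we have
$\varepsilon(\partial_\pm u)\neq0$ and $\varepsilon(\partial_\mp u)=0$, so
$\gamma_+=\gamma_-=0$. Then $\Gamma$ commutes with $\B$ and is a scalar. But its
degree is not zero, since $\lambda+\mu+\nu$ is odd. Hence $\Gamma=0$, and we have
shown that $\alpha=0$ and $\tau=0$.

\emph{The case $q=1$.} Here $\nablar'$ is assumed to be Levi-Civita, and the
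argument is the classical one. As $\A$ is commutative, the left side of
\eqref{eq:diff} vanishes. So $\tau=0$, and both braidings are the flip.
Subtracting the three conditions of Definition \ref{def:LC} for the two
connections gives $\pairing{\omega}{\alpha\eta}=\pairing{\alpha\omega}{\eta}$,
$(1-\Psi)\alpha=0$ and $\sigma\alpha=-\dag\circ\alpha\circ\dag$. In components,
\[
\Gamma_{\lambda\mu\nu}=\Gamma_{-\mu,-\lambda,-\nu}^*,\qquad
\Gamma_{\lambda\mu\nu}=\Gamma_{\lambda\nu\mu},\qquad
\Gamma_{\lambda\mu\nu}=-\Gamma_{-\lambda,-\mu,-\nu}^*.
\]
Thus $\Gamma_{\lambda\mu\nu}$ is antisymmetric in its first two indices and
symmetric in its last two, which forces it to vanish.
\end{proof}

\begin{rmk}
In \cite{MRP} the algebra is completed so that the general theory applies. We do
not need this, but our uniqueness proof works equally for coefficients in
$C(SU_q(2))$, because the counit is continuous and Lemma \ref{lem:commutant}
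remains true there. To see the latter, let $q<1$ and use the jointly faithful
representations $\pi_z$, $|z|=1$, on $\ell^2(\mathbb{N})$ given by
$\pi_z(a)\xi_k=(1-q^{2k})^{1/2}\xi_{k-1}$ and $\pi_z(c)\xi_k=zq^k\xi_k$
\cite{Wor}. If $\Gamma$ commutes with $c^*c$, then $\pi_z(\Gamma)$ is diagonal.
If $\Gamma$ also commutes with $ac^*$, then $\pi_z(\Gamma)$ is the scalar
$\lim_k\langle\xi_k,\pi_z(\Gamma)\xi_k\rangle$. This limit exists and is
independent of $z$ for each basis monomial, and hence for every element of
$C(SU_q(2))$. So $\Gamma$ is a scalar.
\end{rmk}

\end{document}
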